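\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\da}{\mathtt{DA}}

\title{Auditing Efficiency Adjustments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The outcome of Deferred Acceptance (DA) can be certified to $n$ students by a public notice of nearly linear length. Can the same be done once DA is adjusted for efficiency?
We show that it cannot. If $c$ students waive their priorities, certifying the outcome of Kesten's Efficiency-Adjusted DA takes $cn$ bits, up to a logarithmic factor, when priorities are public, and $\Theta(n^2\log c)$ bits when they are private.
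Under full consent, computing the outcome takes $\Theta(n^2)$ bits with public priorities, and $\Theta(n^2\log n)$ deterministic bits or comparisons with private ones. This answers, for the adjusted mechanism, two questions that were left open for DA.
Finally, we prove that the adjusted mechanism is P-complete.
\end{abstract}

\section{The Price of a Waiver}
\label{sec:intro}

An admissions authority has two tasks: to choose an assignment, and to convince families that it is the one the rules prescribe.
Under student-proposing Deferred Acceptance (DA) the second task is cheap.
If priorities are public, a notice of $\widetilde O(n)$ bits allows $n$ students to verify the outcome, each by consulting only her own preferences \citep{GT}.
DA can be inefficient, however, and the leading remedy is the Efficiency-Adjusted DA mechanism (EADA) of \citet{Kesten}, in which students may consent to waive priorities that are of no use to them.
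\emph{How much harder is it to check the outcome once these waivers are applied?}

We answer this question as a function of the number $c$ of consenting students.
With public priorities, each waiver costs about $n$ bits (Theorem~\ref{thm:public}).
With private priorities, the shortest certificate has $\Theta(n^2\log c)$ bits (Theorem~\ref{thm:private}).
Under full consent, therefore, a certificate cannot be much shorter than the lists themselves.

These bounds bear on two open problems.
\citet{GT} ask for the deterministic communication complexity of DA when priorities are public.
\citet[Open Problems 1.1 and 7.1]{GNOR} ask how many comparisons, and how many bits, it takes to find a stable matching when both sides are private. They leave a gap between $n^2$ and $n^2\log n$.
Table~\ref{tab:summary} shows that both questions have exact answers for EADA.
We do not close either gap for DA itself, which is the case $c=0$: our lower bounds need waivers.

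\begin{table}[h]
\centering
\caption{DA and full-consent EADA with $n$ students and $n$ schools}
\label{tab:summary}
\begin{tabular}{llll}
\toprule
Priorities & Resource & DA (cited work) & EADA (this paper)\\
\midrule
Public & certificate & $\widetilde\Theta(n)$ & $\Theta(n^2)$\\
Public & deterministic protocol & $\Omega(n)$, $\widetilde O(n^2)$ & $\Theta(n^2)$\\
Private & certificate & $\Theta(n^2)$ & $\Theta(n^2\log n)$\\
Private & deterministic protocol & $\Omega(n^2)$, $O(n^2\log n)$ & $\Theta(n^2\log n)$\\
Private & comparisons & $\Omega(n^2)$, $O(n^2\log n)$ & $\Theta(n^2\log n)$\\
\bottomrule
\end{tabular}
\end{table}

The reason for the difference is that a stable matching can be checked without knowing how it was reached.
A waiver, in contrast, takes effect only when the student can no longer be improved, and this is a statement about an intermediate matching.
We build markets in which every waiver forces a separate intermediate matching to be checked, although the final assignment is always the same.
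A related construction shows that EADA is P-complete (Theorem~\ref{thm:pcomplete}), which DA is not believed to be.

\paragraph{Outline.}
We review related work in Section~\ref{sec:literature} and set up the model in Section~\ref{sec:model}.
Section~\ref{sec:results} contains the communication bounds, Section~\ref{sec:computation} the computational result, and Section~\ref{sec:conclusion} closing remarks.
The longer proofs are in the appendices.

\section{Literature}
\label{sec:literature}

The closest work is that of \citet{GT}, whose verification model we use.
They give nearly linear certificates for DA and for Top Trading Cycles, and our certificate extends theirs for DA.
For private priorities, quadratic lower bounds on finding a stable matching are due to \citet{NH}, \citet{Segal} and \citet{GNOR}.
We follow the last of these in reducing from set disjointness.
None of these papers studies efficiency adjustments.

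EADA has several independent foundations.
With full consent it selects the student-optimal legal assignment \citep{EM} and the student-optimal priority-neutral assignment \citep{Reny}.
\citet{TY} give the description that we work with.
\citet{FZ} compute EADA in linear time from sorted lists, and \citet{Thomas} tests priority neutrality in polynomial time.
Our results concern what must be learned about the lists in order to do either.

Our basic tool lets each school point to the best student it has turned away.
The resulting cycles are the rotations of the stable matching literature \citep{GI}.
Versions of them appear as stable improvement cycles \citep{EE}, in the top priority algorithm \citep{DGY}, and in the just-below-cutoffs mechanism of \citet{OA}.
The path-following in our protocol is that of \citet{GI} and \citet{FZ}.

Finally, stable marriage is complete for the class CC of problems solved by comparator circuits, which is conjectured to be strictly smaller than P \citep{MS,CFL}.

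\section{Model}
\label{sec:model}

A problem $P$ has a set $I$ of $n$ students and a set $S$ of at most $n$ schools.
Each student has a strict preference over $S\cup\{\emptyset\}$, where $\emptyset$ means being unassigned.
Each school has a positive quota and a strict priority order over students.
Student $i$ \emph{claims} school $s$ at a matching $\mu$ if she prefers $s$ to $\mu_i$.
A matching is \emph{stable} if nobody prefers $\emptyset$ to her assignment, and every claimed school is full of students who outrank all its claimants.

We use two standard facts.
There is a stable matching $\da(P)$ that every student weakly prefers to any other stable matching \citep{GS}.
Each school has the same number of students in all stable matchings \citep{Roth}.
Logarithms are to base two.

\paragraph{Pointers.}
At a stable matching, the \emph{pointer} of a claimed school is its highest-priority claimant.
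The \emph{pointer graph} has an edge from each claimed school to the assignment of its pointer.
To \emph{execute} a cycle of this graph is to move the pointer of each school on the cycle into that school.
The following lemma is known, and we prove it for completeness.

\begin{lemma}[\citealp{GI,EE}]
\label{lem:pointer}
Let $\mu$ be stable. Executing a cycle yields a stable matching in which the students who move are better off.
Moreover, $\mu=\da(P)$ if and only if the pointer graph has no cycle.
\end{lemma}

\begin{proof}
Each school on the cycle loses one student and gains its highest-priority claimant, and no new claims arise.
The new matching is therefore stable, and $\mu\neq\da(P)$.

Conversely, suppose that $\nu=\da(P)\ne\mu$.
Let $X$ be the non-empty set of schools that have a student under $\nu$ whom they do not have under $\mu$.
Take $s\in X$ and such a student $j$.
She claims $s$ at $\mu$, so $s$ has a pointer $i$.
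Either $i=j$, or $i$ outranks $j$ and so does not claim $s$ at $\nu$.
In both cases $\nu_i\neq\mu_i$.
The two matchings assign equally many students and $\nu$ dominates $\mu$, so they assign the same students.
Hence $\mu_i$ is a school. It loses $i$, and so it gains someone.
Thus every school in $X$ points into $X$, and there is a cycle.
\end{proof}

\paragraph{Efficiency-Adjusted DA.}
Let $W\subseteq I$ be the set of consenting students and $c=|W|$.
\citet{TY} show that the following procedure gives the outcome of Kesten's mechanism.
Start with $P^1=P$, and repeat for $r=1,2,\dots$ until nothing remains.
\begin{enumerate}
\item Compute $\mu^r=\da(P^r)$.
\item Remove the unassigned students, and remove every school that is unclaimed in $P^r$ together with its students. Their assignments are final.
\item Whenever a removed student $i\notin W$ prefers a remaining school $s$ to her assignment, delete $s$ from the lists of all students ranked below $i$ at $s$.\footnote{It makes no difference whether $s$ is still on the list of $i$. If it is not, then it has already been deleted for everyone below her.} Call the resulting problem $P^{r+1}$.
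\end{enumerate}
By Lemma~\ref{lem:pointer}, some school is unclaimed or some student is unassigned in every round.

\begin{lemma}
\label{lem:rounds}
The restriction of $\mu^r$ is stable in $P^{r+1}$, so assignments weakly improve from round to round.
If no consenting student is removed in round $r$, then $\mu^{r+1}$ is this restriction.
\end{lemma}

\begin{proof}
The students of a school outrank its claimants, so step 3 deletes no pair used by $\mu^r$. It creates no claims either, which proves the first statement.
Now suppose that no consenting student is removed.
A remaining school whose pointer remains keeps that pointer.
A remaining school whose pointer is removed loses all its claimants in step 3.
The pointer graph therefore stays acyclic, and Lemma~\ref{lem:pointer} applies.
\end{proof}

\paragraph{Protocols and certificates.}
Quotas and the set $W$ are public, and each student knows her own preferences.
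Priorities are either \emph{public}, or \emph{private}, in which case each school knows its own.
In a \emph{protocol}, participants write bits on a public board, whose contents determine who writes next and, at the end, the outcome.
A \emph{comparison algorithm} may only ask a participant which of two options she ranks higher.
Costs are worst-case, and randomized procedures may err with probability $1/3$.

\begin{definition}
A \emph{certificate} is a public string that names a matching, and that each participant accepts or rejects on the basis of what she knows.
A certificate system \emph{verifies} EADA if, in every problem, some certificate is accepted by everyone, and every such certificate names the EADA outcome.
\end{definition}

The transcript of a deterministic protocol is a certificate, since each participant can check her own messages.
We also use that deciding whether two subsets of an $m$-element set are disjoint requires $\Omega(m)$ bits of randomized two-party communication \citep{KS,Razborov}.

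\section{Results}
\label{sec:results}

\subsection{Public Priorities}

We begin with an example that shows what a single waiver can test.

\begin{example}[Preferences (left) and priorities (right)]
\label{ex:and}
Quotas are one and $k$ consents. Each bracketed school may or may not be on the list.
\begin{center}
\begin{tabular}{ccc|ccc}
\hline
$w$ & $w'$ & $k$ & $h$ & $h'$ & $z$\\
\hline
$h'$ & $h$ & $[h]$ & $w$ & $w'$ & $k$\\
$[z]$ & $h'$ & $z$ & $k$ & $w$ & $w$\\
$h$ & & & $w'$ & & \\
\hline
\end{tabular}
\end{center}
Start from the stable matching that gives each school its top student.
If $k$ does not list $h$, then $w$ and $w'$ swap.
If $k$ lists $h$ but $w$ does not list $z$, then $z$ is unclaimed, so $k$ is removed and the swap takes place one round later.
If both bracketed schools are listed, then $k$ and $w$ trade instead.
\end{example}

Three of the four cases end in the same matching, so that matching does not reveal why $k$ stayed at $z$.
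Our first result runs many such tests at once.

\begin{theorem}
\label{thm:public}
Let priorities be public and $1\le c\le n$.
\begin{enumerate}
\item A deterministic protocol computes EADA with $O(n^2)$ bits.
\item EADA has certificates of $O(\min\{cn\log n,\,n^2\})$ bits.
\item Every certificate system and every randomized protocol for EADA needs $\Omega(cn)$ bits, even with unit quotas and complete lists.
\end{enumerate}
In particular, if a constant fraction of students consent, all three complexities are $\Theta(n^2)$.
\end{theorem}

The full proof is in Appendix~\ref{app:public}, and the idea is as follows.
Pointers only move down the priority lists, which gives the protocol.
The matching changes at most $c$ times, so a certificate needs only $c+1$ matchings and their pointers.
For the lower bound, each consenting student plays the role of $k$ against $\Omega(n)$ pairs simultaneously.
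When she is removed, the pairs move on to new schools and face the next consenting student.
The same $O(n)$ students thus carry out $\Omega(cn)$ tests.

The cost does not come from efficiency alone.
With $n$ schools, unit quotas and complete lists, one can run Top Trading Cycles from the DA matching, which gives an efficient improvement upon DA.
To certify it, append the trading cycles, in order, to a certificate for DA.
Each student checks that she gets her favorite school among those not used in earlier cycles.
This takes $O(n\log n)$ bits.

\subsection{Private Priorities}

When priorities are private, even stability costs $\Theta(n^2)$ bits to verify \citep{GNOR}.
Waivers multiply this cost by a logarithm.

\begin{theorem}
\label{thm:private}
Let priorities be private and $3\le c\le n$.
\begin{enumerate}
\item The shortest certificates for EADA have $\Theta(n^2\log c)$ bits.
\item Every randomized comparison algorithm for EADA needs $\Omega(n^2\log c)$ comparisons.
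\item Every randomized protocol for EADA needs $\Omega(n^2\log\log c)$ bits.
\end{enumerate}
The lower bounds hold with unit quotas and complete lists, and even if one party holds all preferences and another holds all priorities.
\end{theorem}

We prove this in Appendix~\ref{app:private}.
In the construction, each of $\Omega(n^2)$ student--school pairs has two dates: the round from which the student stops claiming the school, and the round from which she outranks its occupant.
The intended outcome arises exactly when the first date is never later than the second, and a certificate must in effect name a date for each pair.
Sorting all lists takes $O(n^2\log n)$ comparisons, so Parts 1 and 2 give the last three rows of Table~\ref{tab:summary}.

In both constructions, the question is whether EADA returns a fixed matching $\mu^*$ that is Pareto-efficient whatever the private data.
The full-consent outcome weakly dominates every legal matching and every priority-neutral matching, and is itself both \citep{EM,Reny}.
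Hence $\mu^*$ has either property if and only if it is that outcome.

\begin{corollary}
The lower bounds of Theorems~\ref{thm:public} and~\ref{thm:private}, with $c=n$, also hold for certifying or deciding that a given matching is legal, or that it is priority-neutral.
\end{corollary}

\section{EADA as a Computation}
\label{sec:computation}

So far we have counted information and treated computation as free.
We now show that waivers also change the computational nature of the mechanism.

\begin{theorem}
\label{thm:pcomplete}
Deciding whether a given student gets her first choice under full-consent EADA is P-complete under logarithmic-space reductions, even with unit quotas and at most three acceptable schools per student.
\end{theorem}

The proof is in Appendix~\ref{app:pcomplete}.
We represent each gate of a circuit by a trade, which takes place exactly when none of its participants has been used by an earlier trade.
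Waivers clear away the claims left behind by the trades that fail.
It follows that EADA cannot be reduced in logarithmic space to stable marriage unless $\mathrm{CC}=\mathrm P$, and that it has no polylogarithmic-time parallel algorithm with polynomially many processors unless $\mathrm{NC}=\mathrm P$.

\section{Conclusion}
\label{sec:conclusion}

We determined how the cost of verifying EADA grows with the number of waivers, and found that under full consent it is as large as the cost of computing the outcome deterministically.
Two gaps remain for EADA: a logarithmic factor in Theorem~\ref{thm:public} when few students consent, and the gap between $n^2\log\log n$ and $n^2\log n$ for randomized protocols with private priorities.
Our lower bounds rest on the absence of short certificates, so the corresponding questions for DA call for a different method.

\begin{thebibliography}{99}
\small
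\bibitem[Barak et~al.(2013)]{BBCR} Barak, B., M. Braverman, X. Chen, and A. Rao (2013). How to compress interactive communication. \emph{SIAM Journal on Computing} 42.
\bibitem[Braverman and Weinstein(2016)]{BW} Braverman, M., and O. Weinstein (2016). A discrepancy lower bound for information complexity. \emph{Algorithmica} 76.
\bibitem[Cook et~al.(2014)]{CFL} Cook, S., Y. Filmus, and D.~T.~M. L\^e (2014). The complexity of the comparator circuit value problem. \emph{ACM Transactions on Computation Theory} 6.
\bibitem[Dur et~al.(2019)]{DGY} Dur, U., A. Gitmez, and \"O. Y{\i}lmaz (2019). School choice under partial fairness. \emph{Theoretical Economics} 14.
\bibitem[Ehlers and Morrill(2020)]{EM} Ehlers, L., and T. Morrill (2020). (Il)legal assignments in school choice. \emph{Review of Economic Studies} 87.
\bibitem[Erdil and Ergin(2008)]{EE} Erdil, A., and H. Ergin (2008). What's the matter with tie-breaking? Improving efficiency in school choice. \emph{American Economic Review} 98.
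\bibitem[Faenza and Zhang(2022)]{FZ} Faenza, Y., and X. Zhang (2022). Legal assignments and fast EADAM with consent via classic theory of stable matchings. \emph{Operations Research} 70.
\bibitem[Gale and Shapley(1962)]{GS} Gale, D., and L. Shapley (1962). College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69.
\bibitem[Gonczarowski et~al.(2019)]{GNOR} Gonczarowski, Y., N. Nisan, R. Ostrovsky, and W. Rosenbaum (2019). A stable marriage requires communication. \emph{Games and Economic Behavior} 118. Numbering as in arXiv:1405.7709.
\bibitem[Gonczarowski and Thomas(2024)]{GT} Gonczarowski, Y., and C. Thomas (2024). Structural complexities of matching mechanisms. \emph{STOC}; arXiv:2212.08709.
\bibitem[Greenlaw et~al.(1995)]{GHR} Greenlaw, R., H.~J. Hoover, and W. Ruzzo (1995). \emph{Limits to Parallel Computation}. Oxford University Press.
\bibitem[Gusfield and Irving(1989)]{GI} Gusfield, D., and R. Irving (1989). \emph{The Stable Marriage Problem: Structure and Algorithms}. MIT Press.
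\bibitem[Kalyanasundaram and Schnitger(1992)]{KS} Kalyanasundaram, B., and G. Schnitger (1992). The probabilistic communication complexity of set intersection. \emph{SIAM Journal on Discrete Mathematics} 5.
\bibitem[Kesten(2010)]{Kesten} Kesten, O. (2010). School choice with consent. \emph{Quarterly Journal of Economics} 125.
\bibitem[Mayr and Subramanian(1992)]{MS} Mayr, E., and A. Subramanian (1992). The complexity of circuit value and network stability. \emph{Journal of Computer and System Sciences} 44.
\bibitem[Ng and Hirschberg(1990)]{NH} Ng, C., and D. Hirschberg (1990). Lower bounds for the stable marriage problem and its variants. \emph{SIAM Journal on Computing} 19.
\bibitem[Ortega and Arribillaga(2026)]{OA} Ortega, J., and R.~P. Arribillaga (2026). Justifiable priority violations. arXiv:2604.06396.
\bibitem[Razborov(1992)]{Razborov} Razborov, A. (1992). On the distributional complexity of disjointness. \emph{Theoretical Computer Science} 106.
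\bibitem[Reny(2022)]{Reny} Reny, P. (2022). Efficient matching in the school choice problem. \emph{American Economic Review} 112.
\bibitem[Roth(1986)]{Roth} Roth, A. (1986). On the allocation of residents to rural hospitals. \emph{Econometrica} 54.
\bibitem[Segal(2007)]{Segal} Segal, I. (2007). The communication requirements of social choice rules and supporting budget sets. \emph{Journal of Economic Theory} 136.
\bibitem[Tang and Yu(2014)]{TY} Tang, Q., and J. Yu (2014). A new perspective on Kesten's school choice with consent idea. \emph{Journal of Economic Theory} 154.
\bibitem[Thomas(2024)]{Thomas} Thomas, C. (2024). Characterization of priority-neutral matching lattices. arXiv:2404.02142.
\end{thebibliography}

\appendix

\section{Proof of Theorem \ref{thm:public}}
\label{app:public}

\begin{proof}
In round $r$, regard each removed student as holding her final assignment.
Call a student \emph{active} at $s$ if she prefers $s$ to her assignment under her original list, and is not a consenting student removed in an earlier round.
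The \emph{head} of $s$ is its highest-priority active student.
By step 3 of EADA, if the head is a remaining student then she is the pointer of $s$ in $P^r$. Otherwise $s$ is unclaimed in $P^r$.

\medskip\noindent[Part 1]
The protocol maintains a public matching in which students only improve.
An inactive student therefore never becomes active again.
To find the head of $s$, we go down its priority list from where we last stopped, and ask each student whether she is active.
There are at most $n^2$ negative answers in total, and at most one positive answer per search.

Start from the empty matching.
While some school has both an empty seat and a head, move the head there.
This takes at most $n^2$ moves.
The result is stable, because each student outranked all other claimants of her school when she arrived.

In round $r$ we have a stable matching of $P^r$, by Lemma~\ref{lem:rounds} if $r>1$.
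We maintain a path in the pointer graph and a set of \emph{finished} schools, both initially empty.
If the path is empty, start it at an unfinished school.
Find the head of the last school on the path, and proceed as follows.
\begin{itemize}
\item If the school is unclaimed, or its pointer is unassigned or at a finished school, declare the whole path finished and empty it.
\item If its pointer is at a school on the path, execute the resulting cycle and take the schools of the cycle off the path.
\item Otherwise, append the pointer's school to the path.
\end{itemize}
Executing a cycle moves only students at schools on that cycle.
It therefore leaves unchanged the pointers of the finished schools, and those of the remaining path except possibly the last, which is searched again.
When all schools are finished, the pointer graph is acyclic and known.
By Lemma~\ref{lem:pointer} the matching is $\mu^r$, and the board shows which schools to remove.

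Each successful search puts a school on the path or takes one off.
A school leaves the path either by receiving a student, which happens at most $n^2$ times in all, or by being finished, which happens at most $n$ times per round.
Nobody is unassigned after round 1, so there are at most $n+1$ rounds.
The protocol thus uses $O(n^2)$ bits.

\medskip\noindent[Part 2]
The transcript above is a certificate of length $O(n^2)$.
For the other bound, let $R$ consist of round 1 and the rounds that follow the removal of a consenting student, so that $|R|\le c+1$.
The certificate lists:
\begin{enumerate}
\item[(a)] the round $\tau(s)$ in which each school $s$ is removed;
\item[(b)] the matchings $\mu^r$ for $r\in R$;
\item[(c)] the head of $s$, or that there is none, for each $s$ and each $r\in R\cup\{\tau(s)-1,\tau(s)\}$ with $1\le r\le\tau(s)$.
\end{enumerate}
Its length is $O((c+1)n\log n)$.
Extending (b) to the other rounds by restriction, everyone can derive each student's assignment in every round, and the round in which she is removed.

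Each student checks that her assignments are acceptable and weakly improve.
For each entry in (c), she checks that she is active if she is named, and that if she is active then the named head is herself or outranks her.
Everyone also checks the following public conditions.
\begin{itemize}
\item The set $R$ has the stated form, and each listed $\mu^r$ is a matching of the students and schools that remain in round $r$.
\item For $r\in R$, the students of each school outrank its head, each school whose head remains is full, and the pointer graph is acyclic.
\item The head of $s$ in round $\tau(s)$ is not a remaining student. If $\tau(s)>1$, its head in round $\tau(s)-1$ is a remaining student.
\end{itemize}
The true run passes all these checks.

Conversely, suppose that they all pass, and that the certificate agrees with the true run before round $r$.
If $r\in R$, the listed matching uses no deleted pair, is stable in $P^r$, and has no pointer cycle. By Lemma~\ref{lem:pointer} it is $\da(P^r)$.
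If $r\notin R$, the same conclusion follows from Lemma~\ref{lem:rounds}.
A school with $\tau(s)=r$ is unclaimed in round $r$.
Now let $\tau(s)>r$, and let $j$ be the head of $s$ in round $\tau(s)-1$.
She remains in round $r$, and prefers $s$ to her assignment then, because her assignments improve.
She also outranks every non-consenting student removed before round $r$ who prefers $s$.
So she claims $s$ in $P^r$.
The certificate therefore agrees with the true run in round $r$, and by induction it names the EADA outcome.

\medskip\noindent[Part 3]
Let $N=\lfloor n/3\rfloor$, and replace $c$ by $\min\{c,N-1\}$, which affects only the constant.
The market has $c$ consenting \emph{keys} $k_1,\dots,k_c$ with \emph{homes} $z_1,\dots,z_c$.
It also has \emph{workers} $w_{j,\varepsilon}$ and schools $h_{j,\varepsilon}$, for $j\in\mathbb Z_N$ and $\varepsilon\in\{0,1\}$.
Whether the workers consent is immaterial.
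Every further student gets a school of her own, and the two rank each other first. These pairs leave in round 1, and we ignore them.
Options that we do not list are ranked below the listed ones in a fixed order.

Define matchings $\nu_1,\dots,\nu_{2c+1}$ of the workers by
\[
\nu_{2t-1}(w_{j,\varepsilon})=h_{j+t,\varepsilon},\qquad \nu_{2t}(w_{j,\varepsilon})=h_{j+t,1-\varepsilon}.
\]
Since $c+1\le N$, no pair occurs twice.
We call $p$ the \emph{position} of a pair in $\nu_p$.
Workers prefer higher positions, and schools give priority to lower positions.
Given sets $X_t,Y_t\subseteq\mathbb Z_N$ for $t=1,\dots,c$, complete the lists as follows.
\begin{itemize}
\item Worker $w_{j,0}$ lists $z_t$ between positions $2t-1$ and $2t$ if $j\in X_t$.
\item Worker $w_{j,1}$ lists $z_t$ between positions $2t-2$ and $2t-1$, for every $t\ge2$.
\item Key $k_t$ lists all schools $h_{l,1}$ and the schools $h_{j+t,0}$ with $j\in Y_t$, followed by $z_t$.
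\item School $h_{l,0}$ ranks $k_t$ just below position $2t-1$. School $h_{l,1}$ ranks $k_t$ just below position $2t$. School $z_t$ ranks $k_t$ first.
\end{itemize}
The workers' lists depend only on $X$, the keys' lists only on $Y$, and the priorities on neither.
Let $\mu^*$ put the keys at home and the workers at $\nu_{2c+1}$, their first choices.
We claim that EADA returns $\mu^*$ if and only if $X_t\cap Y_t=\emptyset$ for all $t$.

Let $Q_t$ be the market without the first $t-1$ keys and their homes.
Let $\sigma_t$ put the remaining keys at home, and put $w_{j,0}$ and $w_{j,1}$ at position $2t-1$ if $j\in Y_t$ and at position $2t$ otherwise.
This matching is stable in $Q_t$.
Indeed, a worker claims only homes and schools at which her position is at least $2t$, and every occupant has position at most $2t$.
A key $k_u$ with $u>t$ ranks below all occupants.
Key $k_t$ ranks below the occupant of every school that she lists above her home.

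The pointers at $\sigma_t$ are as follows.
\begin{itemize}
\item If $j\in Y_t$, then $h_{j+t,0}$ points to $k_t$, and $h_{j+t,1}$ points to $w_{j,0}$, who is at $h_{j+t,0}$.
\item If $j\notin Y_t$, then $h_{j+t,1}$ points to $k_t$, and $h_{j+t,0}$ points to $w_{j-1,0}$. She is at $h_{j-1+t,0}$ if $j-1\in Y_t$ and at $h_{j-1+t,1}$ otherwise, so her school points to $k_t$.
\item Each $z_u$ with $u>t$ points to a worker.
\item The claimants of $z_t$ are the workers $w_{j,0}$ with $j\in X_t\cap Y_t$.
\end{itemize}
If $X_t\cap Y_t=\emptyset$, every path ends at $z_t$, which is the only unclaimed school.
Then $\da(Q_t)=\sigma_t$, and the next round starts from $Q_{t+1}$.
If this happens for every $t$, the workers finally get their first choices and the outcome is $\mu^*$.
Otherwise, consider the first $t$ with $X_t\cap Y_t\neq\emptyset$.
Then $z_t$ and some $h_{j+t,0}$ form a cycle.
By Lemmas~\ref{lem:pointer} and~\ref{lem:rounds}, $k_t$ ends strictly above her home.
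This proves the claim.

A protocol for EADA thus decides the disjointness of two subsets of a set of size $cN$, which gives the randomized bound.
For certificates, consider the $2^{cN}$ inputs in which each $Y_t$ is the complement of $X_t$.
All of them have outcome $\mu^*$.
If two of them shared a certificate, it would also be accepted when the workers' lists come from one and the keys' lists from the other.
In one of the two such combinations some $X_t$ meets $Y_t$, so the outcome is not $\mu^*$, a contradiction.
Hence there are at least $2^{cN}$ distinct certificates.
\end{proof}

\section{Proof of Theorem \ref{thm:private}}
\label{app:private}

We first describe the market.
Let $N=\lfloor n/3\rfloor$, replace $c$ by $\min\{c,N\}$, and pad the market and its lists as in Appendix~\ref{app:public}.
There are consenting keys $k_1,\dots,k_c$ with homes $z_1,\dots,z_c$.
There are two groups of workers $w^g_j$ and schools $h^g_j$, for $g\in\{1,2\}$ and $j\in\mathbb Z_N$.
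For $t=1,\dots,c$, let $\nu_t(w^g_j)=h^g_{j+t}$.

A \emph{cross pair} consists of a worker of group 1 and a school of group 2. There are $m=N^2$ of them.
Each cross pair $e$ has two dates $a_e,b_e\in\{2,\dots,c\}$.
From best to worst, the lists of a worker $w$ and of a school $h$ are
\begin{align*}
w:&\quad \nu_c(w),\ z_c,\ A_c,\ \nu_{c-1}(w),\ z_{c-1},\ A_{c-1},\ \dots,\ \nu_2(w),\ z_2,\ A_2,\ \nu_1(w),\\
h:&\quad \nu_1^{-1}(h),\ k_1,\ B_2,\ \nu_2^{-1}(h),\ k_2,\ B_3,\ \dots,\ B_c,\ \nu_c^{-1}(h),\ k_c.
\end{align*}
Here $A_t$ lists the schools of the cross pairs of $w$ with $a_e=t$, and $B_t$ lists the workers of the cross pairs of $h$ with $b_e=t$, both in index order.
Key $k_t$ lists all schools $h^g_j$ and then $z_t$, where she has the highest priority.
Preferences depend only on $a$, and priorities only on $b$.
Let $\mu^*$ put the keys at home and the workers at $\nu_c$.

\begin{lemma}
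\label{lem:dates}
EADA returns $\mu^*$ if and only if $a_e\le b_e$ for every cross pair $e$.
\end{lemma}

\begin{proof}
Define $Q_t$ as before, and let $\sigma_t$ put the remaining keys at home and the workers at $\nu_t$.
At $\sigma_t$, the worker of $e$ claims its school if and only if $t<a_e$, and outranks the occupant if and only if $b_e\le t$.
All other claimants rank below the occupants.
So $\sigma_t$ is stable in $Q_t$ if and only if no $e$ has $b_e\le t<a_e$.
In that case every school $h^g_j$ points to $k_t$, every $z_u$ with $u>t$ points to a worker, and $z_t$ is unclaimed.
Then $\da(Q_t)=\sigma_t$ and the next round starts from $Q_{t+1}$.
If $a_e\le b_e$ for all $e$, this holds for every $t$, and the outcome is $\mu^*$.

Otherwise, let $t\ge2$ be the least $b_e$ among the pairs with $a_e>b_e$.
Round $t$ starts from $Q_t$, and $\sigma_t$ is not stable.
Suppose that all remaining keys are at home in $\mu^t$.
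By Lemma~\ref{lem:rounds} everyone is at a listed school, so the workers fill the schools $h^g_j$.
The workers of group 2 must fill the schools of group 2, so no cross pair is used.
Key $k_t$ claims all these schools, so by stability each worker is at $\nu_u$ for some $u\le t$.
Hence every school other than $z_t$ is claimed.
Nobody is unassigned and the pointer graph is acyclic, so $z_t$ is unclaimed.
This forces every worker to be at $\nu_t$, and so $\mu^t=\sigma_t$, a contradiction.
Some key therefore improves in round $t$, and the outcome is not $\mu^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:private}]
[Part 1]
Consider the $(c-1)^m$ inputs with $a=b$, all of which have outcome $\mu^*$.
If two of them, with dates $\lambda\ne\lambda'$, shared a certificate, it would also be accepted for $(a,b)=(\lambda,\lambda')$ and for $(a,b)=(\lambda',\lambda)$.
By Lemma~\ref{lem:dates}, one of these has a different outcome.
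So certificates need $\Omega(m\log(c-1))=\Omega(n^2\log c)$ bits.

For the upper bound, take the certificate (a)--(c) of Appendix~\ref{app:public}.
Add, for each student $i$ and school $s$, the number of rounds in $R$ at which $i$ prefers $s$ to her assignment.
Each student checks these numbers, and checks that her assignments are acceptable and weakly improve.
The rounds counted then form an initial segment of $R$, so the certificate shows who is active at each school in each round.
Each school can now check its heads and every other condition that involves its priorities.
The length is $O(n^2\log c+cn\log n)$, which is $O(n^2\log c)$ because $c\le n$.

\medskip\noindent[Part 2]
By repetition, we may assume that the algorithm decides whether the outcome is $\mu^*$ with error at most $1/10$, using $q$ comparisons.
Suppose that $q\le\frac m{100}\log(c-1)$ and that $m$ is large.
For dates $\lambda$, let $G(\lambda)$ be the input $a=b=\lambda$.
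If $\lambda_e<c$, let $G(\lambda,e)$ be the input obtained from it by raising $a_e$ by one.
The first has outcome $\mu^*$ and the second does not.

Fix the algorithm's coins.
Let $D(\lambda)$ be the set of $e$ with $\lambda_e<c$ for which the runs on $G(\lambda)$ and $G(\lambda,e)$ differ.
For such an $e$, the run on $G(\lambda)$ asks the worker $w$ of $e$ to compare the school of $e$ with an entry that this school overtakes when $a_e$ is raised.
That entry is $z_{\lambda_e}$, or $\nu_{\lambda_e}(w)$, or the school of a cross pair with date $\lambda_e$ or $\lambda_e+1$.
Regard these comparisons as edges of a graph on the cross pairs and one extra vertex, which stands for all other entries.
No element of $D(\lambda)$ is isolated, so a spanning forest has at least $|D(\lambda)|/2$ edges.

We can recover $\lambda$ from three pieces of data:
\begin{itemize}
\item the answers to the comparisons;
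\item one of four symbols per comparison, saying whether it is in the forest and, if so, whether the two dates differ by $-1$, $0$ or $1$;
\item one date for each tree that does not contain the extra vertex.
\end{itemize}
Hence at most $8^q(c-1)^{19m/20}\le(c-1)^{0.98m}$ vectors $\lambda$ have $|D(\lambda)|\ge m/10$.
For large $m$ this is at most a tenth of all vectors.

Now choose $\lambda$ and $e$ uniformly.
Then $e\in D(\lambda)$ with probability at most $1/5$, and $\lambda_e=c$ with probability at most $1/2$.
So with probability at least $3/10$, the input $G(\lambda,e)$ is defined and produces the same run as $G(\lambda)$.
One of the two answers is then wrong.
Averaged over the coins, this has probability at most $2/10$, a contradiction.

\medskip\noindent[Part 3]
By Lemma~\ref{lem:dates} and repetition, it suffices to bound the cost $C$ of a two-party protocol that decides, with error at most $1/10$, whether $a_e\le b_e$ for all $e$.
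With dates in $\{2,3\}$ this is set disjointness, so $C=\Omega(m)$.
It remains to treat large $c$.
We adapt the argument of \citet{BW} for the greater-than function, so that information is measured on accepted inputs only.

Let $\ell=\lfloor\log(c-1)\rfloor$, and identify the first $2^\ell$ dates with $\ell$-bit strings in lexicographic order.
Define a distribution $\rho$ on pairs $x<y$ as follows.
Choose $j$ uniformly in $\{1,\dots,\ell\}$ and a uniform prefix $v$ of length $j-1$.
Then let $x$ and $y$ be independent uniform extensions of $v0$ and $v1$.
Let $\rho'$ be the same distribution with $x$ and $y$ exchanged.

We obtain a protocol for a single pair $(x,y)$ by the embedding of \citet{BBCR}.
The parties place $(x,y)$ at a public random coordinate $e$ and fill the other coordinates from $\rho$.
They draw the $a$'s before $e$ and the $b$'s after $e$ publicly, and the remaining values privately.
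This protocol decides whether $x\le y$ with error at most $1/10$ on every input.
Let $\Pi$ be its transcript, including the public coins.
Under $\rho$, the chain rule and the independence of the coordinates give
\[
J:=I(\Pi;x\mid y)+I(\Pi;y\mid x)\le 2C/m.
\]

Write $\Pr[\Pi=\pi\mid x,y]=\alpha_\pi(x)\beta_\pi(y)$.
Let $\bar\beta_\pi(x)=\mathbb E_\rho[\beta_\pi(y)\mid x]$ and $\bar\alpha_\pi(y)=\mathbb E_\rho[\alpha_\pi(x)\mid y]$, both zero where the conditioning has probability zero.
The two terms of $J$ are the means of $\log(\alpha_\Pi(x)/\bar\alpha_\Pi(y))$ and $\log(\beta_\Pi(y)/\bar\beta_\Pi(x))$.
The negative part of a log-likelihood ratio has mean at most one.
So by Markov's inequality, with probability at least $9/10$ both ratios are at most $K:=2^{10(J+2)}$.

On the space of triples $(\pi,u,u')$ with $\pi$ accepting and $u,u'\ge0$, define the indicator functions
\[
f(x)=\mathbf 1\{u\le\alpha_\pi(x),\ u'\le K\bar\beta_\pi(x)\},\qquad
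g(y)=\mathbf 1\{u\le K\bar\alpha_\pi(y),\ u'\le\beta_\pi(y)\}.
\]
Each has squared $L^2$ norm at most $K$, and
\[
\langle f(x),g(y)\rangle=\sum_{\pi\text{ accepting}}\min\{\alpha_\pi(x),K\bar\alpha_\pi(y)\}\,\min\{\beta_\pi(y),K\bar\beta_\pi(x)\}.
\]
This is at most the acceptance probability, so its mean under $\rho'$ is at most $1/10$.
Its mean under $\rho$ is at least the probability of accepting with both ratios at most $K$, which is at least $8/10$.

Let $f_v$ be the average of $f$ over the strings with prefix $v$, and let $\Delta f_v=(f_{v1}-f_{v0})/2$. Define $g_v$ and $\Delta g_v$ likewise.
The difference between the two means is
\[
\mathbb E_v\bigl[\langle f_{v0},g_{v1}\rangle-\langle f_{v1},g_{v0}\rangle\bigr]
=2\,\mathbb E_v\bigl[\langle f_v,\Delta g_v\rangle-\langle\Delta f_v,g_v\rangle\bigr].
\]
Martingale increments are orthogonal, so $\mathbb E_v\|\Delta f_v\|^2\le K/\ell$, and the same holds for $g$.
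By Cauchy--Schwarz, $7/10\le 4K/\sqrt\ell$.
Hence $J\ge\frac1{20}\log\ell-3$.
Together with $C=\Omega(m)$, this gives $C=\Omega(n^2\log\log c)$.
\end{proof}

\section{Proof of Theorem \ref{thm:pcomplete}}
\label{app:pcomplete}

We first show that, under full consent, schools can be removed in any order.

\begin{lemma}
\label{lem:order}
Suppose that everyone consents, that the stable matching $\mu$ assigns every student, and that $s$ is unclaimed at $\mu$.
Then EADA gives $s$ the same students as $\mu$, and agrees elsewhere with EADA on the problem without $s$ and these students.
\end{lemma}

\begin{proof}
Call it a \emph{deletion} to remove one school that is unclaimed at the DA matching, together with its students.
The matching $\da(P)$ weakly dominates $\mu$, so $s$ is unclaimed at $\da(P)$ and gains no new student.
Its occupancy is unchanged, so it has the same students.
Removing $s$ is therefore a deletion.

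If two schools can be deleted, then after deleting one, the other is unclaimed at the restricted stable matching.
By the previous paragraph it can still be deleted, with the same students.
Deletions thus commute, and by induction on the number of schools all complete sequences of deletions give the same assignment.
Each round of EADA is a sequence of deletions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pcomplete}]
EADA runs in polynomial time.
For hardness, we reduce from evaluating a topologically ordered circuit of NOR gates, which is P-complete \citep{GHR}.
A gate without inputs is true, and this supplies the constants.
By adding dangling wires, we may assume that every gate has an outgoing wire.

\medskip\noindent\textbf{Step 1} [The market].
Each wire $e$ has three \emph{link} students $a_e$, $b_e$ and $d_e$.
A \emph{trade} is a cyclic sequence of links, and $x^+$ denotes the successor of $x$ in it.
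The trade $T_g$ of gate $g$ lists $d_e$ for the incoming wires of $g$, followed by $a_e$ for its outgoing wires.
Each wire has two further trades, $T_e=(a_e,b_e)$ and $T'_e=(b_e,d_e)$.
For a wire $e$ from $g$ to $g'$, each link has a first and a second trade:
\[
a_e:\ T_g,\ T_e;\qquad b_e:\ T_e,\ T'_e;\qquad d_e:\ T'_e,\ T_{g'}.
\]
If $e$ is dangling, $d_e$ has no second trade.

For each trade $T$ and member $x$ there is a \emph{broker} student $p(T,x)$.
Every student has a home school of quota one, where she has the highest priority.
Broker $p(T,x)$ lists the home of $x$ and then her own.
Link $x$ lists the home of $p(T,x^+)$ for her first trade, then the corresponding home for her second trade, and then her own.
The home of $x$ ranks the broker of her first trade above the broker of her second.
This market can be built in logarithmic space, and putting everyone at home is stable.

\medskip\noindent\textbf{Step 2} [Three operations].
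By Lemmas~\ref{lem:pointer} and~\ref{lem:order}, we may apply the following operations in any order.
\begin{enumerate}
\item[(E)] Suppose that all members and brokers of $T$ are at home and not deleted, and that each member whose second trade is $T$ has had her first broker deleted.
Then their homes form a pointer cycle. Execute it.
The brokers get their first choices.
The members now hold brokers' homes that nobody claims, so delete the members.
\item[(B)] If $x$ has been deleted and $p(T,x^+)$ is still at home, then that home is unclaimed. Delete this broker.
\item[(L)] If a link is at home and both her brokers have been deleted, then her home is unclaimed. Delete her.
\end{enumerate}

\medskip\noindent\textbf{Step 3} [Evaluating the circuit].
We process the gates in order, and maintain the following for each wire $e$ that leaves a processed gate and does not enter one.
If the gate is true, $d_e$ has been deleted.
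If it is false, $d_e$ is at home and her first broker has been deleted.
The brokers of unprocessed gates, and the links and brokers of their outgoing wires, are untouched.

Suppose that $g$ is true, so that all its inputs are false.
Apply (E) to $T_g$.
For each outgoing wire $e$, the link $a_e$ is now deleted.
Delete $p(T_e,b_e)$ by (B), and apply (E) to $T'_e$.
This deletes $d_e$, as required.

Suppose instead that $g$ is false, so that some incoming link has been deleted.
Go through the members $x$ that follow it in $T_g$, up to the last outgoing link.
At each step the predecessor of $x$ has been deleted, so we can delete $p(T_g,x)$ by (B).
If $x$ is an incoming link who is still present, delete her by (L).
If $x=a_e$, apply (E) to $T_e$, which deletes $a_e$ and $b_e$, and then delete $p(T'_e,d_e)$ by (B).
This leaves $d_e$ at home with her first broker deleted, as required.

Finally, let $e$ be a wire that leaves the output gate $g$.
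If $g$ is true, the broker $p(T_g,a_e)$ reaches her first choice, and she keeps it because assignments only improve.
If $g$ is false, she is deleted at home.
Thus EADA gives her her first choice if and only if the circuit evaluates to true.
\end{proof}

\end{document}
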